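\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Yr}{\overline{Y}_{\mathrm{row}}}
\newcommand{\Yc}{\overline{Y}_{\mathrm{col}}}

\begin{document}

\title{The Thresholds of Tailored Surface Codes in the High-Bias Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the optimal error thresholds $p_c$ of the XY and XZZX surface codes under Pauli noise with a large bias $\eta$. Simulations have suggested that the first equals the hashing bound at every bias and that the second exceeds it at large bias. The first statement is shown to be false and the second true. The gap $\frac12-p_c$ has order $\eta^{-1/4}$, up to logarithmic factors, for the XY code and exact order $\eta^{-1/2}$ for the XZZX code, while the gap for hashing has order $(\eta^{-1}\ln\eta)^{1/2}$. On the torus, the hashing point of the XY code lies inside an intermediate phase where the optimal failure probability converges to $3/4$.
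\end{abstract}

\section{Introduction}

\subsection{The Surface Code}

The surface code protects quantum information using local parity checks on a two-dimensional array of qubits. It was defined on the torus by Kitaev \cite{Kitaev} and in the plane by Bravyi and Kitaev \cite{BK}. Dennis et al.\ \cite{Dennis} proved that it has a positive error threshold and related the optimal threshold to a phase transition in a disordered spin system. We use the rotated layout.

\begin{defn}
Qubits occupy the \emph{sites} $(i,j)$ with $1\le i,j\le d$, where $i$ is the column and $j$ is the row. The \emph{face} $\langle i,j\rangle$ has corners $\{i,i+1\}\times\{j,j+1\}$. It is black if $i+j$ is even and white otherwise. The \emph{check} of a black (white) face is the product of $X$ ($Z$) over its corners. In the \emph{toric code}, $d$ is even, coordinates are taken modulo $d$, and every face has a check. In the \emph{planar code}, $d$ is odd and the checks are those of the faces with $1\le i,j<d$, together with two-qubit checks on the black faces with $j\in\{0,d\}$, $1\le i<d$ and on the white faces with $i\in\{0,d\}$, $1\le j<d$.
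\end{defn}

A product of checks is a \emph{stabilizer}. The \emph{syndrome} of a Pauli error $E$ is the set of checks that anticommute with it. A decoder maps the syndrome to a Pauli operator, and it succeeds if this operator equals $E$ up to a stabilizer. We write $P_d$ for the smallest failure probability of any decoder, which is attained by maximum-likelihood decoding.

\subsection{The Hashing Bound}

In many physical qubits one Pauli error is much more frequent than the others. Noise with \emph{rate} $p\le\frac12$ and \emph{bias} $\eta\ge1$ acts independently on each qubit. It applies the identity with probability $1-p$, a \emph{dominant} Pauli error with probability $p-2\varepsilon$, and each of the two \emph{minority} errors with probability
\[
\varepsilon\triangleq\frac{p}{2(1+\eta)}.
\]
The \emph{threshold} $p_c(\eta)$ is the supremum of the $p\le\frac12$ such that $P_d\to0$, as $d\to\infty$, at all rates up to $p$.

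The usual benchmark is the \emph{hashing bound} $p_h(\eta)$, the rate at which a single-qubit error has one bit of entropy. Random stabilizer codes work at all rates below it \cite{BDSW}. It is not an upper bound on thresholds, because concatenation with repetition codes can do better \cite{DSS,SS}.

\subsection{Codes Tailored to Biased Noise}

The XY code \cite{TBF} and the XZZX code \cite{XZZX} are obtained from the surface code by single-qubit changes of basis, and both are designed for a dominant $Z$ error. Applying the changes of basis to the noise instead gives the following equivalent description.

\begin{defn}
In the \emph{XY model}, the dominant error is $Y$ at every site. In the \emph{XZZX model}, it is $Z$ at sites with $i+j$ even and $X$ at the other sites.
\end{defn}

Tuckett, Bartlett, and Flammia \cite{TBF} found numerically that the XY threshold is close to $p_h$. Tuckett et al.\ \cite{T19} proved that it is $\frac12$ at infinite bias, and their larger simulations led them to write
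\begin{quotation}
``We provide strong evidence that the threshold error rate of the surface code tracks the hashing bound exactly for all biases \ldots''
\end{quotation}
Bonilla Ataides et al.\ \cite{XZZX} reported that the XZZX code matches the hashing bound for every single-qubit Pauli channel. They also gave evidence that it exceeds the bound under strong dephasing, and Xiao, Srivastava, and Granath \cite{XSG} strengthened this evidence. The latter paper also solves both planar models exactly at one point above threshold, where the identity and the dominant error are equally likely. Thresholds of $\frac12$ at infinite bias are known for other tailored codes as well \cite{Huang}. To our knowledge, the comparisons with hashing at finite bias have rested on simulation and on approximate duality \cite{Dua}.

\subsection{Main Results}

The main result, given in Theorem \ref{thm:fail}, is that the XY code fails well below the hashing bound when the bias is large. Theorem \ref{thm:XY} gives a decoder that matches the exponent in this result, and Theorem \ref{thm:XZZX} treats the XZZX code. Together, they show that there are absolute constants $c,C>0$ such that, for all sufficiently large $\eta$ and for both the toric and the planar code,
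\begin{align}
c\,\eta^{-1/4}(\ln\eta)^{-3/2}\;&\le\;\tfrac12-p_c^{\mathrm{XY}}\;\le\;C\,\eta^{-1/4}(\ln\eta)^{1/2},\label{eq:mainXY}\\
c\,\eta^{-1/2}\;&\le\;\tfrac12-p_c^{\mathrm{XZZX}}\;\le\;C\,\eta^{-1/2}.\label{eq:mainXZZX}
\end{align}
Since $\frac12-p_h\sim\frac12(\eta^{-1}\ln\eta)^{1/2}$, it follows that
\[
p_c^{\mathrm{XY}}(\eta)<p_h(\eta)<p_c^{\mathrm{XZZX}}(\eta)\qquad\text{for all sufficiently large }\eta.
\]
This disproves the conjecture of \cite{T19} and proves, at large bias, the excess observed in \cite{XZZX}. The XZZX code under $Y$-biased noise is also described by the XY model, because a Hadamard gate fixes $Y$ up to sign. Therefore, that code does not reach the hashing bound for every Pauli channel.

Theorem \ref{thm:survive} identifies the information that survives on the torus after the XY code has failed. Section \ref{sec:back} collects the tools, Section \ref{sec:blocks} constructs the decoders, and Sections \ref{sec:hide} and \ref{sec:app} prove the impossibility result.

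\section{\label{sec:back}Mathematical Background}

\subsection{Notation}

Pauli operators are taken modulo phase, so that they form an abelian group in which every element is its own inverse. The class of $E$ modulo stabilizers is $[E]$. For a set or binary vector $S$, the product of $X$ over $S$ is $X^S$, and likewise for $Y$ and $Z$. The total variation distance between the laws of $U$ and $U'$ is $\TV(U,U')$. In each theorem, $c,C,\eta_0$ are positive absolute constants. Limits in $d$ are taken with $p$ and $\eta$ fixed.

We use the following standard facts. An operator with empty syndrome that is not a stabilizer acts on at least $d$ sites. The \emph{line operators} are $X$ on a full column and $Z$ on a full row and, on the torus, also $Z$ on a full column and $X$ on a full row. They have empty syndrome. An operator with empty syndrome is a stabilizer if and only if it commutes with the line operators of one row and one column. In particular, it is a stabilizer if its support misses some row and some column.

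On the torus there are $16$ classes with empty syndrome. Let $\Yr$ and $\Yc$ denote $Y$ on a full row and on a full column. The four classes that they generate are exactly those, among the $16$, that commute with both.

\subsection{The High-Noise Regime}

At large bias the thresholds approach $\frac12$, and the natural small parameter is the difference between the probabilities of the identity and the dominant error,
\[
\theta\triangleq1-2p+2\varepsilon .
\]
We always have $\varepsilon\le1/(4\eta)$, and $\varepsilon\ge1/(16\eta)$ if $p\ge\frac14$. The next two lemmas are routine consequences of known results and are proved in the appendix.

\begin{lem}\label{lem:hash}
As $\eta\to\infty$, we have $\frac12-p_h(\eta)\sim\frac12(\eta^{-1}\ln\eta)^{1/2}$.
\end{lem}

\begin{lem}\label{lem:clone}
If $\eta\ge4$ and $0\le\frac12-p\le\frac18\eta^{-1/2}$, then every stabilizer code with at least one logical qubit fails with probability at least $\frac14$. This holds for any choice of the dominant error at each site.
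\end{lem}

\subsection{The Second Moment}

The following standard calculation bounds the effect of flipping a random set of bits.

\begin{lem}\label{lem:plant}
Let $w$ have independent Bernoulli$(r_i)$ coordinates with $0<r_i<1$. Let $S,S'$ be i.i.d.\ random sets of coordinates, independent of $w$. Then
\[
4\,\TV(w\oplus1_S,w)^2\le\mathbb E\prod_{i\in S\cap S'}\kappa(r_i)-1,\qquad\kappa(r)\triangleq\frac1{r(1-r)}-3 .
\]
Moreover, $\kappa(q)\le1/q$ for $q\le\frac12$ and $1\le\kappa\left(\frac{1-\lambda}2\right)\le e^{5\lambda^2}$ for $|\lambda|\le\frac13$.
\end{lem}
\begin{proof}
The likelihood ratio $R_i$ of $w_i\oplus1$ with respect to $w_i$ has mean $1$ and second moment $\kappa(r_i)$. The full likelihood ratio is $R=\mathbb E_S\prod_{i\in S}R_i$. By independence, only the coordinates in $S\cap S'$ contribute to $\mathbb ER^2$. The bound follows from $2\,\TV=\mathbb E|R-1|\le(\mathbb ER^2-1)^{1/2}$. For the last claims, write $\kappa(q)=\frac1q+\frac1{1-q}-3$ and $\kappa\left(\frac{1-\lambda}2\right)=1+\frac{4\lambda^2}{1-\lambda^2}$.
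\end{proof}

\subsection{Percolation}

Let $A$ be even, with $4\le A\le5B$. The \emph{diagonal grid} $\mathcal G$ has \emph{nodes} $(\alpha,\beta)\in\{0,\dots,A\}\times\{0,\dots,B\}$ with $\alpha+\beta$ even, and \emph{links} joining $(\alpha,\beta)$ to $(\alpha+1,\beta\pm1)$. Identifying $(0,\beta)$ with $(A,\beta)$ gives a cylinder $\mathcal G^\circ$.

\begin{lem}\label{lem:perc}
Suppose each link is open or closed and, for every $s$, any $s$ given links are all closed with probability at most $100^{-s}$. In $\mathcal G$, an open path joins $(0,0)$ to $(A,0)$ with probability at least $\frac12$. In $\mathcal G^\circ$, an open simple cycle winds once around the cylinder with probability at least $1-A2^{-B}$.
\end{lem}
\begin{proof}
This is Peierls' argument. The planar dual is the diagonal grid on the points with $\alpha+\beta$ odd. If the first event fails, then a self-avoiding dual path that crosses only closed links joins the bottom side to one of the other three sides. Such a path of length $s$ has at most $2s$ possible starting points if $s<B$, and at most $A\le5s$ otherwise. The probability is therefore at most $\sum_{s\ge1}5s(4/100)^s<\frac12$. If the second event fails, then such a path joins the bottom to the top. This has probability at most $A\sum_{s\ge B}(4/100)^s\le A2^{-B}$.
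\end{proof}

\section{\label{sec:blocks}Decoding by Blocks}

\subsection{A Two-Stage Decoder}

Both decoders first remove the dominant errors block by block and then correct what remains. The second stage uses the cluster counting of \cite{Dennis,KP}, with blocks in place of qubits. Two blocks are \emph{adjacent} if some check meets both.

\begin{lem}\label{lem:blocks}
There is an absolute constant $\pi_1>0$ with the following property. Partition the sites into blocks of at most $m$ sites, each adjacent to at most $20$ others. Let $\hat E$ be an estimate computed from the syndrome. Suppose that $\hat E$ agrees with $E$ on every block that is not \emph{bad}, where badness is determined by the errors on the block and on its adjacent blocks. If every block, with at most $s_0$ exceptions, is bad with probability at most $\pi_1$, and $m,s_0$ do not depend on $d$, then $P_d\to0$.
\end{lem}
\begin{proof}
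The decoder knows the syndrome of $R=E\hat E$. It finds an operator $R'$ with this syndrome that occupies as few blocks as possible, and it outputs $\hat ER'$.

Split the blocks occupied by $RR'$ into connected components. The restriction of $RR'$ to each component has empty syndrome. If decoding fails, then the restriction to some component $S$ is not a stabilizer, so $S$ has $s\ge d/m$ blocks. Replacing $R'$ by $R$ on $S$ preserves the syndrome. By minimality, $R$ occupies at least as many blocks of $S$ as $R'$ does. Every block of $S$ is occupied by one of the two, so at least $s/2$ of them are bad.

There are at most $d^2(20e)^s$ connected sets of $s$ blocks, and each has $2^s$ subsets. Among any $s/2$ blocks, one can find $(s/2-s_0)/401$ non-exceptional ones at pairwise distance at least $3$. These are bad independently. Hence
\[
P_d\le d^2\sum_{s\ge d/m}(40e)^s\,\pi_1^{(s/2-s_0)/401},
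\]
which tends to zero if $\pi_1$ is small enough.
\end{proof}

We will also use Hoeffding's inequality in the following form. Given that $k$ sites carry no minority error, the probability that at least half of them carry the dominant error is at most $e^{-\theta^2k/2}$.

\subsection{Warmup Example: The XZZX Code}

\begin{thm}\label{thm:XZZX}
In the XZZX model with $\eta\ge\eta_0$, both the toric and the planar code satisfy $P_d\to0$ whenever $p\le\frac12-C\eta^{-1/2}$.
\end{thm}
\begin{proof}
Cut each diagonal in the direction $(1,1)$ into blocks of between $\ell$ and $2\ell-1$ consecutive sites. The planar code has at most $2\ell$ diagonals with fewer than $\ell$ sites. Each of these is one exceptional block, which we declare bad. A block is adjacent to at most two blocks on its own diagonal and at most four on each of the four nearest diagonals.

Consider consecutive sites $(i,j)$ and $(i+1,j+1)$ of a block. The check on $\langle i,j\rangle$ anticommutes with the dominant error at these two sites and commutes with the dominant error at its other two corners. The checks of this kind involve at most $6\ell$ sites. If none of these sites carries a minority error, then the checks determine the pattern of dominant errors on the block up to complement. Let $\hat E$ be the lighter of the two patterns. Call the block bad if one of these sites carries a minority error or if at least half of the block carries the dominant error. This has probability at most
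\[
3\ell/\eta+e^{-\theta^2\ell/2}.
\]
Take $\ell=\lfloor\pi_1\eta/6\rfloor$. Since $\theta\ge2C\eta^{-1/2}$, the bound is at most $\pi_1$ for large $C$, and Lemma \ref{lem:blocks} applies.
\end{proof}

Together with Lemma \ref{lem:clone}, this proves (\ref{eq:mainXZZX}). It also shows that no stabilizer code improves on the order $\eta^{-1/2}$ achieved by the XZZX code.

\subsection{The XY Code}

\begin{thm}\label{thm:XY}
In the XY model with $\eta\ge\eta_0$, both the toric and the planar code satisfy $P_d\to0$ whenever $p\le\frac12-C\eta^{-1/4}(\ln\eta)^{1/2}$.
\end{thm}
\begin{proof}
Cut $\{1,\dots,d\}$ into intervals with lengths in $[\ell,2\ell)$, and let the blocks be the products of two intervals. Suppose a block with $n_1$ columns and $n_2$ rows has no minority error, so that its error is $Y^a$. Each face with all four corners in the block reveals the parity of $a$ on these corners. This determines $a$ up to a pattern $(s_i\oplus t_j)_{i,j}$. Let $\hat E$ be given by a lightest pattern with the observed parities.

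Suppose $k_1$ of the $s_i$ and $k_2$ of the $t_j$ equal $1$, and put $u=k_1/n_1$ and $v=k_2/n_2$. Complementing both $s$ and $t$ leaves the pattern unchanged, so we may assume $u+v\le1$. Then $2uv\le(u+v)/2$, and the weight of the pattern is
\[
n_1n_2(u+v-2uv)\ge\tfrac12n_1n_2(u+v)\ge\tfrac12\ell(k_1+k_2).
\]
Call the block bad if it contains a minority error or if $a$ covers at least half of some nonzero pattern. This has probability at most
\[
\frac{2\ell^2}\eta+\sum_{k\ge1}\binom{4\ell}ke^{-\theta^2\ell k/4}\le\frac{2\ell^2}\eta+\exp\left(4\ell e^{-\theta^2\ell/4}\right)-1 .
\]
Take $\ell=\lfloor\frac12\sqrt{\pi_1\eta}\rfloor$. For large $C$ we have $\theta^2\ell/4\ge\ln\eta$, so the bound is at most $\pi_1$ for large $\eta$. Lemma \ref{lem:blocks} completes the proof.
\end{proof}

\section{\label{sec:hide}Hiding a String in the Noise}

From now on we consider only the XY model. The idea is to multiply the error by a staircase-shaped operator that acts as $Y$ on its straight parts and as a minority error at its corners. By Lemma \ref{lem:plant}, a straight part of length $\ell\ll\theta^{-2}$ is nearly invisible. A corner placed at random in an $\ell\times\ell$ square is nearly invisible if $\varepsilon\ell^2\gg1$. Both conditions can be met when $\theta^4\ll\varepsilon$, which explains the exponent $\frac14$.

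\subsection{\label{sub:strings}String Operators}

An \emph{edge} joins two horizontally or vertically neighboring sites. For an edge $e$ away from the boundary of the code, let $\partial e$ be the pair of faces beside it. One is black and the other is white.

If $e,e'$ are distinct edges at a site, then there is a unique Pauli operator on that site with syndrome $\partial e\oplus\partial e'$. If the edges are collinear, this syndrome consists of all four faces at the site and the operator is $Y$. If they are perpendicular, it consists of two faces of the same color and the operator is $X$ or $Z$. The \emph{string} of a lattice path with edges $e_0,\dots,e_k$ is the product of these operators over its $k$ interior sites. Its syndrome telescopes to $\partial e_0\oplus\partial e_k$.

\subsection{Three Independent Layers}

Assume $p\ge\frac14$ and $\eta$ is large. Define $q\in[\varepsilon,2\varepsilon]$ and $\lambda$ by
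\[
(1-2q)^2=1-4\varepsilon,\qquad\lambda=\theta/(1-2q).
\]
The error can be generated as
\begin{equation}\label{eq:layers}
E=Y^aX^bZ^z,
\end{equation}
where all coordinates are independent, $a_v$ is Bernoulli$(\frac{1-\lambda}2)$, and $b_v,z_v$ are Bernoulli$(q)$. Indeed, the law of a one-qubit Pauli error is determined by the means of its commutation signs with $X,Y,Z$. These are $\theta,\,1-4\varepsilon,\,\theta$ in both descriptions.

\subsection{A Random Staircase}

A long staircase can be hidden if two independent copies of it rarely meet. Random paths with this property were introduced in \cite{BPP,HM}. They have been used for path detection \cite{ACHZ} and for synchronization on grids \cite{AMMSS}. We need a variant of the multiscale construction of \cite{HM} with both ends fixed.

\begin{lem}\label{lem:path}
Let $M\ge2$ and $n=\lceil\log_2M\rceil$. There is a random function $f:\{0,\dots,M\}\to\mathbb R$ with $f(0)=f(M)=0$ and $|f(k+1)-f(k)|\le1$ that has the following property. If $f'$ is an independent copy and
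\[
V\triangleq\#\left\{0\le k<M:|f(k)-f'(k)|\le13\right\},
\]
then $\mathbb Ee^{tV}\le e^t/\left(1-1000n^2(e^t-1)\right)$ whenever $t\ge0$ and the denominator is positive.
\end{lem}
\begin{proof}
See Appendix \ref{sub:path}.
\end{proof}

Now consider a rectangle of sites that lies away from the boundary of the code and misses some row and some column. Number its columns $1,\dots,W$ and its rows $0,\dots,H$, and assume $3W\le H\le5W$. Suppose its columns are split into $M\ge2$ consecutive intervals $I_0,\dots,I_{M-1}$, each of length between $\ell$ and $2\ell$, where $\ell\ge2$.

Given $x_k\in I_k$ and $0=y_0<y_1<\dots<y_M=H$, put
\[
T_k=(x_k,y_k),\qquad N_{k+1}=(x_k,y_{k+1}),\qquad0\le k<M.
\]
The associated \emph{staircase} enters along the edge from $(0,0)$ to $(1,0)$, turns at $T_0,N_1,T_1,\dots,T_{M-1},N_M$ in this order, and leaves along the edge from $(W,H)$ to $(W+1,H)$. The strings of all staircases have the same syndrome and are supported in the rectangle. Hence they all have the same class. Let $\Gamma$ be the string of a fixed staircase that does not turn in column $1$ or column $W$.

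The two end corners lie in fixed rows, so they cannot be hidden by the ordinary noise. For the moment we supply extra noise there. Section \ref{sec:app} shows how to find it inside (\ref{eq:layers}).

\begin{defn}\label{def:rect}
The \emph{$K$-noise} on a set of sites is the product of $Z$ over $\nu$ independent uniformly chosen sites of the set, where $\nu$ is uniform on $\{0,\dots,K\}$. The \emph{rectangle noise} $F$ is the product of three independent factors: $Y^aX^b$ restricted to the rectangle, a $K$-noise on $I_0\times\{0\}$, and a $K$-noise on $I_{M-1}\times\{H\}$.
\end{defn}

\begin{thm}\label{thm:hide}
For each $K\ge1$ there is a $t_K>0$ such that the following holds. If $|\lambda|\le\frac13$, $q\le\frac12$, and
\begin{equation}\label{eq:cond}
t\triangleq70\lambda^2\ell+\frac1{q\ell^2}\le\frac{t_K}{\lceil\log_2M\rceil^2},
\end{equation}
then $\TV([F],[F\Gamma])\le4/K$. The same is true for the mirror image of this construction.
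\end{thm}
\begin{proof}
Independently of $F$, draw $f$ from Lemma \ref{lem:path} and put $h_k=\lfloor kH/M+\ell f(k)\rfloor$. Given $f$, choose independently $x_k$ uniform in $I_k$ for $0\le k<M$ and $y_k$ uniform in $\{h_k,\dots,h_k+\ell-1\}$ for $0<k<M$. Since $3\ell\le H/M\le10\ell$, we have $\ell\le y_{k+1}-y_k\le12\ell$ for every $k$. This defines a random staircase $\gamma$.

Let $T=\{T_1,\dots,T_{M-1}\}$ and $N=\{N_1,\dots,N_{M-1}\}$. The operators $X$ and $Z$ differ by a factor $Y$. Therefore, the string of $\gamma$ can be written as $Y^JX^TX^NZ^{\{T_0\}}Z^{\{N_M\}}$, where $J$ is a set of sites of $\gamma$ that is determined by $\gamma$. Define
\[
U=F\,X^T\,Z^{\{T_0\}},\qquad U'=F\,Y^JX^N\,Z^{\{N_M\}} .
\]
Then $UU'$ is the string of $\gamma$. It follows that $[U']=[U\Gamma]$ and
\begin{equation}\label{eq:triangle}
\TV([F],[F\Gamma])\le\TV(F,U')+\TV(U,F).
\end{equation}

We begin with $U'$. Condition on $x_{M-1}$, and let $\gamma,\gamma'$ be conditionally independent copies of the staircase, built from $f,f'$. Over the interval $I_k$, the staircase $\gamma$ has at most $14\ell$ sites, all at heights in $[h_k,h_k+13\ell-1]$. So the two copies can meet over $I_k$ only if $k$ is counted by $V$. This gives
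\[
|J\cap J'|\le14\ell V .
\]
The point $N_k$ can coincide with a point of $N'$ only if $N_k=N_k'$. Given $f,f'$, these events are independent for $0<k<M$, and they do not involve $x_{M-1}$. Each has probability at most $\ell^{-2}$, and it is impossible unless $k$ is counted by $V$. Hence
\[
\mathbb E\left[e^{5\lambda^2|J\cap J'|}\,q^{-|N\cap N'|}\,\Big|\,f,f'\right]\le e^{70\lambda^2\ell V}\left(1+\frac1{q\ell^2}\right)^V\le e^{tV}.
\]
By Lemma \ref{lem:path}, we can choose $t_K$ so that (\ref{eq:cond}) implies $\mathbb Ee^{tV}\le1+4/K^2$. Lemma \ref{lem:plant} then shows that, for every value of $x_{M-1}$, the pair $(a\oplus1_J,b\oplus1_N)$ is within $1/K$ of $(a,b)$ in total variation. Thus $\TV(U',FZ^{\{N_M\}})\le1/K$.

The site $N_M$ is uniform in $I_{M-1}\times\{H\}$ and independent of $F$. Multiplying $F$ by $Z^{\{N_M\}}$ therefore replaces $\nu$ by $\nu+1$ in one $K$-noise, which changes the law by at most $1/(K+1)$. We conclude that $\TV(F,U')\le2/K$.

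For $U$, the same calculation gives $\mathbb Eq^{-|T\cap T'|}\le\mathbb Ee^{tV}$, so $b\oplus1_T$ is within $1/K$ of $b$. The site $T_0$ is uniform in $I_0\times\{0\}$ and independent of $T$ and $F$. Hence $\TV(U,F)\le2/K$, and (\ref{eq:triangle}) gives the result. The argument does not depend on the colors of the faces, so it applies equally to the mirror image.
\end{proof}

\section{\label{sec:app}Application: The Threshold of the XY Code}

\subsection{Failure Below the Hashing Bound}

The $K$-noise in Theorem \ref{thm:hide} puts several minority errors in a short row segment, which is a rare event. However, it is only polynomially rare in $\eta$, and the length of the staircase enters (\ref{eq:cond}) only through its logarithm. We can therefore search for these events over long distances and join them by hidden staircases.

\begin{thm}\label{thm:fail}
Consider the XY model with $\eta\ge\eta_0$ and
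\[
0\le\tfrac12-p\le c\,\eta^{-1/4}(\ln\eta)^{-3/2}.
\]
Then $\liminf_dP_d\ge\frac34$ for the toric code and $\liminf_dP_d>0$ for the planar code.
\end{thm}
\begin{proof}
\emph{Parameters.} Fix an integer $K$ with $(5/K)^{1/7}\le1/100$ and set
\[
\rho=\tfrac12\varepsilon^2q^{4K},\qquad M=\lceil\rho^{-2}\rceil,\qquad\ell=\lceil C_2\sqrt\eta\ln\eta\rceil,\qquad w=\ell M .
\]
For large $\eta$ we have $p\ge\frac14$, so $q\ge\varepsilon\ge1/(16\eta)$. Hence $n=\lceil\log_2M\rceil\le C_1\ln\eta$, where $C_1$ depends only on $K$. Choose $C_2$ so that $n^2/(q\ell^2)\le16C_1^2/C_2^2\le t_K/2$. For large $\eta$ we also have $0\le\lambda\le6c\,\eta^{-1/4}(\ln\eta)^{-3/2}$. Choosing $c$ small therefore gives $70\lambda^2\ell n^2\le t_K/2$, and (\ref{eq:cond}) holds. Finally, take $\eta_0$ so large that
\[
\lambda\le\tfrac13,\qquad w\ge8,\qquad(1-q)^{8\ell}\ge\tfrac12,\qquad e^{-\rho w/4}\le\frac1{2K}.
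\]

\emph{Layout.} For large $d$, choose columns $u_0<u_1<\dots<u_A$, with $A$ even, so that the \emph{strip} strictly between any two consecutive ones has width $w$ or $w+1$. On the torus, require $u_A=u_0+d$ and identify these two columns. In the plane, require that $u_0$ and $d-u_A$ lie between $w$ and $4w$. Split the columns of each strip into $M$ intervals of length $\ell$ or $\ell+1$. Put $B=\lfloor d/(4w)\rfloor-2$, so that $A\le5B$. We use $\mathcal G^\circ$ for the toric code and $\mathcal G$ for the planar code.

\emph{Junctions.} The node $(\alpha,\beta)$ has one \emph{candidate} for each even integer $y$ with $0\le y-4(\beta+1)w\le w/2$. The \emph{core} of the candidate consists of the sites $(u_\alpha,y)$ and $(u_\alpha,y+1)$. Its \emph{arms} are the segments $I\times\{y\}$ and $I\times\{y+1\}$, where $I$ is the interval next to column $u_\alpha$ in a neighboring strip. There are at most four arms. The \emph{data} of the candidate are the whole error on its core and the layer $z$ on its arms. The data of different candidates involve disjoint variables.

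Let $Q$ be the law of the data under which the core carries a uniformly random Pauli operator and the arms carry independent $K$-noises, independent of the core. Every outcome in the support of $Q$ has true probability at least $\varepsilon^2q^{4K}(1-q)^{8\ell}\ge\rho$. The true law is therefore $\rho Q+(1-\rho)Q'$ for some law $Q'$. So we may generate the data by first marking each candidate independently with probability $\rho$, and then sampling from $Q$ if it is marked and from $Q'$ if it is not.

A node is \emph{alive} if it has a marked candidate, and the lowest one is then its \emph{junction}. There are at least $w/4$ candidates at each node. Thus the nodes are alive independently, each with probability at least $1-1/(2K)$.

\emph{Links.} Consider a link $e$ with both ends alive, whose junctions have heights $y<y'$. Assign to it the rectangle formed by the rows $y+1,\dots,y'$ of the strip between the two junctions. Its parameter $H=y'-y-1$ lies in $[3.5w-1,\,4.5w]$, so $3W\le H\le5W$. The rectangles of different links are disjoint and contain no cores. Two opposite corners of the rectangle are occupied by an upper arm of the lower junction and a lower arm of the upper junction. These are the segments in Definition \ref{def:rect}, or their mirror images.

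Given all the marks, the error is therefore a product of independent factors
\begin{equation}\label{eq:factor}
E=E_{\mathrm{rest}}\prod_vU_v\prod_eF_e .
\end{equation}
Here $U_v$ is uniform on the core of the junction of the alive node $v$, the factor $F_e$ is the rectangle noise of $e$, and $E_{\mathrm{rest}}$ collects all remaining variables. Let $\Gamma_e$ be the fixed string in the rectangle of $e$, and let $\mu_e$ be the law of $[F_e]$. By Theorem \ref{thm:hide}, the measure $g\mapsto\min\{\mu_e(g),\mu_e(g[\Gamma_e])\}$ has mass at least $1-4/K$. It is invariant under multiplication by $[\Gamma_e]$. So we may generate $[F_e]$ by tossing an independent coin with success probability $1-4/K$ and, on success, sampling from a $[\Gamma_e]$-invariant law. Toss such a coin for each of the other links as well.

Call a link open if both ends are alive and its coin succeeds. Each link is closed with probability at most $5/K$. Among any $s$ links there are $s/7$ with no common ends, and these are closed independently. By the choice of $K$, Lemma \ref{lem:perc} applies.

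Now condition on the marks and the coins. By (\ref{eq:factor}), the law of $[E]$ is invariant under $[\Gamma_e]$ for every open link $e$, and under every Pauli operator on the core of a junction. Along a simple path or cycle of open links, consecutive staircases can be joined through one or both sites of the core between them. The string $L$ of the resulting lattice path is a product of operators of these two kinds, so the law of $[E]$ is invariant under $[L]$. Each $\Gamma_e$ acts on the first column of its strip by a single $Y$. If the open path crosses $\mathcal G$, or the open cycle winds once around $\mathcal G^\circ$, then it uses an odd number of links in each strip. In that case $L$ acts on the first column of each strip by an odd number of $Y$'s.

\emph{The toric code.} With probability $1-o(1)$, there is an open cycle that winds once. Its string $L$ has empty syndrome. It anticommutes with both line operators of the first column of a strip, and it misses row $1$. Hence $[L]=[\Yr]$. Averaging over the marks and coins gives $\TV([E],[E\Yr])\to0$. The map $(i,j)\mapsto(j,i)$ preserves the code and the noise, so the same holds for $\Yc$, and then for $\Yr\Yc$.

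Let $D$ be the output of any decoder. The four events $[E]=[Dg]$, for $g\in\{I,\Yr,\Yc,\Yr\Yc\}$, are disjoint. Multiplication by $g$ preserves the syndrome, so their probabilities agree up to $o(1)$, uniformly in the decoder. Thus the success probability is at most $\frac14+o(1)$.

\emph{The planar code.} Let $\Lambda$ be the union of the two $5w\times5w$ squares at the bottom corners of the code. Let $\tilde E$ be the product of $E$ and an independent uniformly random Pauli operator on $\Lambda$. With probability at least $\frac12$, an open path joins $(0,0)$ to $(A,0)$. The syndrome of its string $L$ consists of one black and one white face in each of the two squares.

A single black face is the syndrome of a horizontal line of $Z$'s that runs to the nearer side of the code. A single white face is the syndrome of a vertical line of $X$'s that runs to the bottom. Multiplying $L$ by four such lines, all contained in $\Lambda$, gives an operator $L'$ with empty syndrome. It anticommutes with the line operator on the first column of a middle strip, so it is not a stabilizer. The conditional law of $[\tilde E]$ is invariant under $[L']$, and so every decoder fails with conditional probability at least $\frac12$. Hence every decoder fails on $\tilde E$ with probability at least $\frac14$.

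Each one-qubit error has probability at least $\varepsilon$, so the law of $E$ is at least $(4\varepsilon)^{|\Lambda|}$ times the law of $\tilde E$. We conclude that $P_d\ge\frac14(4\varepsilon)^{50w^2}$ for all large $d$, and this bound does not depend on $d$.
\end{proof}

Theorems \ref{thm:XY} and \ref{thm:fail} prove (\ref{eq:mainXY}).

\subsection{The Information That Survives}

On the torus, the class of the error carries four bits beyond the syndrome. The last proof shows that two of them are lost. The other two can be recovered even beyond the hashing bound.

\begin{thm}\label{thm:survive}
Consider the toric code in the XY model with $\eta\ge\eta_0$ and $p\le\frac12-C\eta^{-1/2}$. The commutation signs of $E$ with $\Yr$ and $\Yc$ can be recovered from the syndrome with probability tending to one. In particular, $\limsup_dP_d\le\frac34$.
\end{thm}
\begin{proof}
Given the syndrome of $E$, draw $E'$ independently from the conditional law of $E$. Then $E'$ has the same law as $E$, and $L=EE'$ has empty syndrome. We show that $L$ commutes with $\Yr$ with probability $1-o(1)$. By symmetry, the same holds for $\Yc$. This proves the first claim. The second follows by outputting $E'$ times a uniformly chosen element of $\{I,\Yr,\Yc,\Yr\Yc\}$.

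Extend $L$ periodically to the plane. Since its syndrome is empty, there is a binary function $\sigma$ on the faces such that the $X$-component ($Z$-component) of $L$ at a site is the sum of $\sigma$ over the two black (white) faces at that site. This function is unique up to a constant on each color. For an edge $e$, let $\omega(e)$ be the sum of $\sigma$ over $\partial e$, modulo $2$. At each site, the following hold.
\begin{itemize}
\item The values of $\omega$ on two collinear edges differ if and only if $L$ is $X$ or $Z$ there.
\item If $L$ is $I$ or $Y$ there, then the values on two perpendicular edges differ if and only if it is $Y$.
\end{itemize}
By the uniqueness of $\sigma$, translation by $(d,0)$ adds a constant $\tau$ to $\omega$. Summing the first property along a row shows that $L$ commutes with $\Yr$ if and only if $\tau=0$.

Cut $\{1,\dots,d\}$ into an even number $A$ of intervals with lengths in $[\ell,2\ell)$, and call the products of two intervals \emph{cells}. With $B=A-1$, each node of $\mathcal G^\circ$ labels a cell. The \emph{patch} of a link is the $2\times2$ array of cells that contains its two ends. Let $m_{ij}$ be $1$, $-1$, or $0$ according as $E$ is $I$, $Y$, or a minority error at $(i,j)$, so that $\mathbb Em_{ij}=\theta$. Define $m'_{ij}$ from $E'$ in the same way. A patch is \emph{typical} for $E$ if it contains at most $\ell/10$ minority errors and
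\begin{equation}\label{eq:cut}
\Bigl|\sum_{i,j}s_ir_j(m_{ij}-\theta)\Bigr|\le\theta\ell^2/10\qquad\text{for all }s_i,r_j\in\{0,\pm1\},
\end{equation}
where the sum is over the patch. By the Markov and Hoeffding inequalities, a patch is atypical with probability at most
\[
\pi=80\ell/\eta+2\cdot3^{8\ell}e^{-\theta^2\ell^2/3200}.
\]
We can make $\pi$ smaller than any given constant by taking $\ell=\lfloor c'\eta\rfloor$ with $c'$ small and then taking $C$ and $\eta_0$ large.

Call a link open if its patch is typical for both $E$ and $E'$. If $k$ given links are closed, then at least half of their patches are atypical for the same one of the two errors. Each patch overlaps at most eight others, so this has probability at most $2\cdot2^k\pi^{k/18}\le100^{-k}$. By Lemma \ref{lem:perc}, an open cycle winds once with probability $1-o(1)$.

Consider any lift to the plane of the patch of an open link. Call a row or column of the patch \emph{clean} if it contains no minority error of $E$ or $E'$. At most $\ell/5$ rows and $\ell/5$ columns are not clean. Along a clean column $i$, the sign $(-1)^\omega$ has a constant value $s_i$, and along a clean row $j$ it has a constant value $r_j$. Set $s_i=0$ and $r_j=0$ on the other columns and rows. The second property above gives $|s_ir_j|\,m'_{ij}=s_ir_jm_{ij}$. Summing this over the patch and applying (\ref{eq:cut}) to both sides yields
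\[
\Bigl(\sum_is_i\Bigr)\Bigl(\sum_jr_j\Bigr)\ge\Bigl(\sum_i|s_i|\Bigr)\Bigl(\sum_j|r_j|\Bigr)-\frac{\ell^2}5 .
\]
Since $\sum_i|s_i|\ge\ell$, this implies $|\sum_jr_j|\ge\sum_j|r_j|-\ell/5$. So all but at most $\ell/10$ of the clean rows have the same sign, and $\omega$ takes one common value along all but at most $3\ell/10$ rows of the patch.

Each cell has at least $\ell$ rows. Hence the majority value of $\omega$ on horizontal edges is the same in the two cells at the ends of an open link. Following the open cycle, we find that it is the same in some cell and in its translate by $(d,0)$. Therefore $\tau=0$.
\end{proof}

\begin{cor}\label{cor:phase}
For the toric code in the XY model with $\eta\ge\eta_0$, we have $P_d\to\frac34$ whenever
\[
C\eta^{-1/2}\le\tfrac12-p\le c\,\eta^{-1/4}(\ln\eta)^{-3/2}.
\]
This range contains the hashing bound $p_h(\eta)$ in its interior.
\end{cor}
\begin{proof}
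Combine Theorems \ref{thm:fail} and \ref{thm:survive} with Lemma \ref{lem:hash}.
\end{proof}

\section{Connection to the Estimates of Tuckett et al.}

The remarks in this section are interpretive and are not used in the proofs. Our results concern large $\eta$ and the limit $d\to\infty$, so they do not conflict with the finite-size data in \cite{TBF,T19,XZZX}. At the hashing point, a straight string of $Y$'s becomes detectable only at a length of about $\theta^{-2}\sim\eta/\ln\eta$. One should not expect codes smaller than this to show the limiting behavior. Other finite-size and boundary effects in tailored codes are described in \cite{XSG,Higgott}.

Estimates from self-duality also place the XY threshold near the hashing bound \cite{Dua}. Arguments of this kind locate a transition under the assumption that it is unique (see \cite{English} for a recent discussion). Corollary \ref{cor:phase} shows that, at large bias, the hashing point instead lies inside a phase where two of the four logical bits are lost and two are retained.

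The strings of Section \ref{sub:strings} move a black and a white excitation together, and this pair is the fermion of the toric code. Wang, Wu, and Wang \cite{WWW} showed that proliferating fermions leaves a classical memory, using two-qubit errors that move the fermions directly. Here, the same loss of logical information is produced by independent single-qubit errors.

\section{Conclusions}

This paper determines the exponents with which the optimal thresholds of two tailored surface codes approach $\frac12$. The XZZX code exceeds the hashing bound at large bias, and its gap to $\frac12$ is within a constant factor of the no-cloning limit. The XY code falls short of the hashing bound, and its gap is larger by a power of the bias.

The constants in the proofs are very large, and no useful estimate is obtained for the bias at which these inequalities begin to hold. The lower bound on the failure probability of the planar XY code is positive but extremely small, and its true limit is not determined. It also remains open whether the logarithms in (\ref{eq:mainXY}) can be removed.

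\appendix

\section{Technical Details}

\subsection{Proof of Lemma \ref{lem:hash}}
\begin{proof}
The entropy of the error is concave in $p$, vanishes at $p=0$, and exceeds $\ln2$ at $p=\frac12$. So there is a unique $p_h\in(0,\frac12)$ at which it equals $\ln2$. With $h$ the binary entropy in nats, this equation reads
\[
h(2\varepsilon)=(1-2\varepsilon)\left[\ln2-h\left(\frac12-\frac\theta{2(1-2\varepsilon)}\right)\right].
\]
As $\eta\to\infty$, the left side tends to zero. Hence $\theta\to0$, $p_h\to\frac12$, and $\varepsilon\sim1/(4\eta)$. The two sides are then asymptotic to $(\ln\eta)/(2\eta)$ and $\theta^2/2$. The result follows from $\frac12-p_h=\theta/2-\varepsilon$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:clone}}
\begin{proof}
By \cite{CJKLZ}, a two-qubit state $\varrho_{AB}$ has an extension $\varrho_{ABB'}$ with $\varrho_{AB'}=\varrho_{AB}$ if and only if
\[
\operatorname{tr}\varrho_B^2\ge\operatorname{tr}\varrho_{AB}^2-4\sqrt{\det\varrho_{AB}}.
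\]
The Choi state of our channel has maximally mixed marginals and eigenvalues $1-p,\,p-2\varepsilon,\,\varepsilon,\,\varepsilon$. For this state, the condition simplifies to
\[
\theta^2\le4\varepsilon\left(\sqrt{1-p}+\sqrt{p-2\varepsilon}\right)^2 .
\]
Under the hypotheses we have $p\ge\frac14$, and the term in parentheses is at least $\sqrt{1/2}+\sqrt{1/8}>1$. Also $0\le\theta\le\frac12\eta^{-1/2}$, so $\theta^2\le1/(4\eta)\le4\varepsilon$ and the condition holds. The extension is the Choi state of a channel with two outputs, each of which reproduces the given noise.

Encode half of a maximally entangled state of Schmidt rank $D\ge2$, apply this channel to every physical qubit, and decode both outputs. Each decoded output has fidelity $1-P$ with the original entangled state, where $P$ is the failure probability. The two corresponding projectors satisfy $\|\Pi_1\Pi_2\|=1/D$, so $\|\Pi_1+\Pi_2\|\le1+1/D$. Thus $2(1-P)\le\frac32$.
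\end{proof}

\subsection{\label{sub:path}Proof of Lemma \ref{lem:path}}
\begin{proof}
For $0\le j<n$ and each multiple $x$ of $2^j$ with $[x-2^j,x+2^j]\subseteq[0,M]$, let $\xi_{j,x}$ be independent and uniform on $[0,1]$. Define
\[
f(k)=\frac1n\sum_{j,x}\xi_{j,x}\max\left\{2^j-|k-x|,\,0\right\}.
\]
Then $f(0)=f(M)=0$. For fixed $j$, the slope of the sum over $x$ is everywhere a difference of two numbers in $[0,1]$. Hence $|f(k+1)-f(k)|\le1$.

Let $\mathcal E_k$ be the event that $|f(k)-f'(k)|\le13$. For $0=k_0<k_1<\dots<k_s<M$, put $D_i=\min\{k_i-k_{i-1},\,M-k_i\}$. We claim that
\begin{equation}\label{eq:multi}
\Pr\left(\mathcal E_{k_1}\cap\dots\cap\mathcal E_{k_s}\right)\le\prod_{i=1}^s\frac{208n}{D_i}.
\end{equation}
By induction, it suffices to obtain the last factor. This is trivial if $D_s=1$. Otherwise, choose $j$ with $2^{j+1}\le D_s<2^{j+2}$, and let $x$ be a multiple of $2^j$ nearest to $k_s$. The interval $[x-2^j,x+2^j]$ lies in $(k_{s-1},M)$. So $\xi_{j,x}$ appears in $f$ and has no effect on the earlier events. Its coefficient in $f(k_s)$ is at least $2^{j-1}/n>D_s/(8n)$. Given $f'$ and all the other variables, the event $\mathcal E_{k_s}$ therefore has probability at most $26\cdot8n/D_s$. This proves (\ref{eq:multi}).

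For fixed $k_{i-1}$, the sum of $1/D_i$ over $k_i$ is at most $2(1+\ln M)\le4n$. The index $0$ is always counted by $V$. Summing (\ref{eq:multi}) over $k_s,\dots,k_1$ in this order gives $\mathbb E\binom{V-1}s\le(1000n^2)^s$. Finally,
\[
\mathbb Ee^{tV}=e^t\sum_{s\ge0}(e^t-1)^s\,\mathbb E\binom{V-1}s\le\frac{e^t}{1-1000n^2(e^t-1)}.\qedhere
\]
\end{proof}

\end{document}
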